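\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[itemize]{leftmargin=2.5em}
\setlist[enumerate]{leftmargin=3em,label=\upshape(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}
\title{Short proofs of Ramsey-type $\chi$-bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Oum proved that a graph $G$ with no induced $T$ and no induced $H$ satisfies $\chi(G)\le C(T,H)\cdot R(\alpha(H),\omega(G)+1)$ when $T$ is a path and $H$ is complete multipartite. Their proof depends on a theorem about highly connected subgraphs of large chromatic number. We give a short proof from first principles, with a smaller constant, in which that theorem is replaced by the choice of a minimal set. The same argument handles disjoint unions of brooms.

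We also give a short proof of their result for an arbitrary forest $T$ and a complete bipartite graph $H$. It shows that average degree $(4/c)^{3n}t$ forces every $n$-vertex tree as an induced subgraph of a $(c,t)$-sparse graph. This answers their question of whether the exponent can be linear in $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and have no loops or parallel edges. As usual, $\chi(G)$ is the chromatic number of $G$, and $\alpha(G)$ and $\omega(G)$ are the largest sizes of a stable set and of a clique. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$\{T,H\}$-free} if it is both $T$-free and $H$-free. A class closed under induced subgraphs is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number.

We write $P_k$ for the path on $k$ vertices, and $\overline{mK_s}$ for the complete multipartite graph with $m$ parts of size $s$. The Ramsey number $R(s,w)$ is the smallest number of vertices that forces a stable set of size $s$ or a clique of size $w$. Nguyen and Oum proposed the following.

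\begin{conjecture}[Nguyen and Oum~\cite{NO}]\label{conj}
Fix a $\chi$-bounded class and integers $m,s\ge1$. Then the ratio $\chi(G)/R(s,\omega(G)+1)$ is bounded over the $\overline{mK_s}$-free members $G$ of the class.
\end{conjecture}

The $P_k$-free graphs are $\chi$-bounded by a theorem of Gy\'arf\'as~\cite{Gy}, and the main theorem of~\cite{NO} confirms the conjecture for them. Our principal aim is a simple proof of that theorem. We obtain it in the following form; in~\cite[Theorem 1.4]{NO} the leading factor is $4s+1$ instead of $2$.

\begin{theorem}\label{thm:path}
Let $m\ge1$, $s\ge2$, and $k\ge3$ be integers. If $G$ is $\{P_k,\overline{mK_s}\}$-free, then
\[\chi(G)<2\,(2s^{k-3})^{m-1}\cdot R(s,\omega(G)+1).\]
\end{theorem}

The difficulty in running Gy\'arf\'as' path argument here is that a few vertices may be adjacent to nearly all of the remaining graph, and these vertices may form a cutset that the path has to cross. Building on~\cite{NSS}, Nguyen and Oum route the path around them. To do so they pass, at every step, to a highly connected subgraph given by Nguyen's sharpening~\cite{Ng} of a theorem of Gir\~ao and Narayanan~\cite{GN}.

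Our proof, in Section~\ref{sec:path}, uses no notion of connectivity and quotes no result beyond the existence of Ramsey numbers. We look for a set that all but a few of its neighbours can enter along a long induced path, and show that a suitable minimal such set can be entered along longer paths still (Lemma~\ref{lem:step}). The proof relates to earlier work as follows.
\begin{itemize}
\item The reduction to common neighbourhoods of stable sets (Lemma~\ref{lem:iterate}) and the count of troublesome vertices (Lemma~\ref{lem:few}) are taken from~\cite[Section 2]{NO}. We reprove each in a few lines.
\item The closest argument that we know is the recent proof by Zhou, Huang, and Zhou~\cite{ZHZ} of a quasi-polynomial $\chi$-bound for $P_k$-free graphs. They also induct on the length of paths entering a set, lengthen these paths at the front, and work with sets whose boundary vertices start no such path. We claim no priority for these devices. They use them within a recursive decomposition of the whole graph, whereas Lemma~\ref{lem:step} needs just one minimal set in a critical subgraph.
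\item Extending a colouring across a small boundary is a standard tool for critical graphs; compare~\cite{AKTSS}.
\end{itemize}

For integers $k,\ell\ge1$, the \emph{$(k,\ell)$-broom} consists of a path $v_1\text-\cdots\text-v_k$ and $\ell$ further vertices, each adjacent only to $v_k$. We call $v_1$ its \emph{tip}. We also recover the more general results of Nguyen and Oum~\cite[Theorems 1.5, 1.6, and 1.8]{NO}, which may be stated together.

\begin{theorem}[Nguyen and Oum~\cite{NO}]\label{thm:general}
Let $T$ be a forest and let $H$ be a complete multipartite graph. Suppose that either:
\begin{enumerate}
\item $T$ is a disjoint union of brooms; or
\item $H$ is complete bipartite.
\end{enumerate}
Then for some $C=C(T,H)$, all $\{T,H\}$-free graphs $G$ satisfy $\chi(G)\le C\cdot R(\alpha(H),\omega(G)+1)$.
\end{theorem}

Case (1) is proved in Section~\ref{sec:broom}, again by Lemma~\ref{lem:step}. Case (2) comes, as in~\cite{NO}, from a statement about sparse graphs. A graph $\Gamma$ is \emph{$(c,t)$-sparse} if, whenever $A,B\subseteq V(\Gamma)$ are possibly overlapping sets of size at least $t$, at most $(1-c)\abs A\abs B$ of the pairs in $A\times B$ are adjacent. In Section~\ref{sec:tree} we prove:

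\begin{theorem}\label{thm:tree}
Let $T$ be a tree on $n$ vertices, let $c\in(0,\frac12)$, and let $t\ge1$ be an integer. Let $G$ be a subgraph of a $(c,t)$-sparse graph $\Gamma$. If $G$ has average degree at least $(4/c)^{3n}t$, then some subgraph of $G$ is isomorphic to $T$ and induced in $\Gamma$.
\end{theorem}

Fox, Nenadov, and Pham~\cite{FNP} were the first to obtain a bound linear in $t$. Nguyen and Oum~\cite[Theorem 1.10]{NO} obtained $(4/c)^{4hn}t$, where $h$ is the radius of $T$, and asked for an exponent linear in $n$. Theorem~\ref{thm:tree} supplies one, and implies their bound (which is trivial when $h=0$).

\subsection*{Notation}
For a vertex $v$ of $G$, let $N(v)$ be its set of neighbours and let $N[v]:=N(v)\cup\{v\}$; we add a subscript when there are two graphs in play. For $X\subseteq V(G)$, let $N[X]:=\bigcup_{v\in X}N[v]$, let $G[X]$ be the subgraph induced on $X$, and let $\chi(X):=\chi(G[X])$. The \emph{common neighbourhood} of $X$ is the set of vertices adjacent to every member of $X$. `Minimal' and `maximal' refer to inclusion. Recall that for an integer $b\ge0$, a minimal set $X$ with $\chi(X)>b$ induces a graph of minimum degree at least $b$.

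\section{Entering a set along induced paths}\label{sec:path}

In this section we prove Theorem~\ref{thm:path}. Here and in Section~\ref{sec:broom}, the integer $s\ge2$ is fixed. For integers $q\ge0$ and $r\ge1$, say that a graph is \emph{$(q,r)$-controlled} if:
\begin{itemize}
\item every set of more than $r$ vertices includes a stable set of size $s$; and
\item the common neighbourhood of every stable set of size $s$ has chromatic number at most $q$.
\end{itemize}
Both conditions pass to induced subgraphs. For an integer $C\ge1$, say that a graph $T$ is \emph{$C$-tame} if, for all $q$ and $r$, every $T$-free $(q,r)$-controlled graph has chromatic number at most $C(q+r)$. The heart of the matter is the following sharper form of~\cite[Theorem 2.1]{NO}.

\begin{theorem}\label{thm:key}
For every integer $k\ge3$, the path $P_k$ is $(1+s+\cdots+s^{k-3})$-tame.
\end{theorem}

Since $1+s+\cdots+s^{k-3}\le 2s^{k-3}-1$, Theorem~\ref{thm:path} follows from Theorem~\ref{thm:key} and the next lemma.

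\begin{lemma}\label{lem:iterate}
If $T$ is $C$-tame and $G$ is $\{T,\overline{mK_s}\}$-free, then $\chi(G)<2(C+1)^{m-1}R(s,\omega(G)+1)$.
\end{lemma}

\begin{proof}
We may assume that $G$ has a vertex, so that $r:=R(s,\omega(G)+1)-1\ge1$. Let $q_i$ be the largest chromatic number of an $\overline{iK_s}$-free induced subgraph of $G$. Then $q_1\le r$. Every $\overline{(i+1)K_s}$-free induced subgraph of $G$ is $(q_i,r)$-controlled, because in it the common neighbourhood of a stable set of size $s$ is $\overline{iK_s}$-free. Hence $q_{i+1}+r\le(C+1)(q_i+r)$, and so $\chi(G)+r=q_m+r\le2(C+1)^{m-1}r$. This proves Lemma~\ref{lem:iterate}.
\end{proof}

We turn to Theorem~\ref{thm:key}. Its proof uses the two conditions above only through the following.

\begin{lemma}\label{lem:few}
Let $G$ be $(q,r)$-controlled, let $b\ge0$, and let $X\subseteq V(G)$ with $\chi(X)>sb+q$. Then at most $r$ vertices $v$ of $G$ satisfy $\chi(X\setminus N[v])\le b$.
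\end{lemma}

\begin{proof}
Otherwise $s$ such vertices form a stable set $S$. Since $s\ge2$, no vertex of $S$ lies in $\bigcap_{v\in S}N[v]$. So $X$ is covered by the common neighbourhood of $S$ and the sets $X\setminus N[v]$ for $v\in S$, giving $\chi(X)\le q+sb$, a contradiction. This proves Lemma~\ref{lem:few}.
\end{proof}

Fix an integer $\ell\ge1$. For an integer $j\ge1$, a vertex $v$, and a set $X\subseteq V(G)$, a \emph{$j$-tail of $v$ in $X$} is an induced $(i,\ell)$-broom in $G$, for some $i\ge j$, whose tip is $v$ and whose other vertices all lie in $X$. Theorem~\ref{thm:key} needs only $\ell=1$. In that case a $j$-tail is just an induced path with at least $j$ edges that starts at $v$ and then stays in $X$.

A vertex with a $j$-tail in $X$ has a neighbour in $X$, and has a $j$-tail in every superset of $X$. Tails can also be lengthened at the tip:
\begin{enumerate}[label=\upshape(A)]
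\item If $u$ has a $j$-tail in $X$ and $v\notin N[X]$ is adjacent to $u$, then $v$ has a $(j+1)$-tail, and in particular a $j$-tail, in $X\cup\{u\}$.
\end{enumerate}
Call $X$ \emph{$j$-good} if it is nonempty and all but at most $r$ vertices of $N[X]$ have a $j$-tail in $X$. Here $N[X]$ is always taken in the whole of $G$. Good sets can be enlarged:
\begin{enumerate}[label=\upshape(B)]
\item If $X$ is $j$-good and $u$ has a $j$-tail in $X$, then $X\cup\{u\}$ is $j$-good.
\end{enumerate}
Indeed, $u\in N[X]$, so every vertex of $N[X\cup\{u\}]\setminus N[X]$ is adjacent to $u$, and (A) applies to it. The next lemma is the main step.

\begin{lemma}\label{lem:step}
Let $G$ be $(q,r)$-controlled, and let $j\ge1$ and $b\ge0$ be integers. Suppose that every subset of $V(G)$ with chromatic number more than $b$ includes a $j$-good set. Then every $Y\subseteq V(G)$ with $\chi(Y)>sb+q+r$ includes a $(j+1)$-good set.
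\end{lemma}

\begin{proof}
We may assume that $Y$ is minimal with $\chi(Y)>sb+q+r$. Call a set $X\subseteq Y$ \emph{closed} if it is $j$-good and no vertex of $Y\setminus X$ has a $j$-tail in $X$. By hypothesis $Y$ has a $j$-good subset, and by (B) a maximal one is closed. Let $X$ be a \emph{minimal} closed set. We show that $X$ is $(j+1)$-good.

\begin{claim}\label{clm:large}
$\chi(X)>sb+q$.
\end{claim}
\begin{subproof}
By the minimality of $Y$, we can colour $Y\setminus X$ from a palette of $sb+q+r$ colours. Since $X$ is closed, at most $r$ vertices of $Y\setminus X$ have a neighbour in $X$, and so at least $sb+q$ colours appear on none of them. If these colours sufficed for $X$, we would have $\chi(Y)\le sb+q+r$.
\end{subproof}

\begin{claim}\label{clm:tail}
Every $v\in N[X]$ with $\chi(X\setminus N[v])>b$ has a $(j+1)$-tail in $X$.
\end{claim}
\begin{subproof}
By hypothesis $X\setminus N[v]$ has a $j$-good subset; let $W$ be a maximal one. As $N[v]$ meets $X$, the set $W$ is a proper subset of $X$, and so is not closed. Thus some $u\in Y\setminus W$ has a $j$-tail in $W$. This is also a $j$-tail in the closed set $X$, so $u\in X$. By (B) and the maximality of $W$, it follows that $u\in N[v]$. Now $u\in N[W]$ and $v\notin N[W]$, so $u$ and $v$ are distinct and adjacent. By (A), $v$ has a $(j+1)$-tail in $W\cup\{u\}\subseteq X$.
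\end{subproof}

By Claim~\ref{clm:large} and Lemma~\ref{lem:few}, Claim~\ref{clm:tail} applies to all but at most $r$ vertices of $N[X]$. This proves Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $\ell=1$. Let $b_1:=0$ and $b_{j+1}:=sb_j+q+r$ for $j\ge1$, so that
\[b_{k-1}=(1+s+\cdots+s^{k-3})(q+r)\ge r.\]
Let $G$ be $(q,r)$-controlled with $\chi(G)>b_{k-1}$; we must find an induced $P_k$. Passing to a minimal such induced subgraph, we may assume that $G$ has minimum degree at least $r$.

Every one-vertex set is $1$-good, because $r\ge1$. So by Lemma~\ref{lem:step} and induction on $j$, every set with chromatic number more than $b_j$ includes a $j$-good set. In particular there is a $(k-1)$-good set $X$. Since $\abs{N[X]}>r$, some vertex has a $(k-1)$-tail in $X$, and this is an induced path with at least $k$ vertices. This proves Theorem~\ref{thm:key}, and with it Theorem~\ref{thm:path}.
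\end{proof}

\section{Brooms and their disjoint unions}\label{sec:broom}

Call a graph \emph{tame} if it is $C$-tame for some $C$. The following lemma can be deduced from a theorem of Chudnovsky, Scott, and Seymour~\cite{CSS}, which is how disjoint unions are treated in~\cite{NO}. We prove it directly.

\begin{lemma}\label{lem:union}
The disjoint union of two tame graphs is tame.
\end{lemma}

\begin{proof}
Let $T_1$ and $T_2$ be nonnull and $C$-tame, and let $a:=2\abs{V(T_1)}+s$. Let $G$ be $(q,r)$-controlled with no induced copy of their disjoint union, and let $b:=C(q+r)$. Suppose for a contradiction that $\chi(G)>a^sb$.

Choose a stable set $S$, maximal subject to the following: $\abs S\le s$, and both its common neighbourhood $A$ and the set $B:=V(G)\setminus N[S]$ have chromatic number more than $a^{s-\abs S}b$. (The empty set qualifies.) Since $b\ge q$, we have $\abs S<s$. Put $x:=a^{s-\abs S-1}b\ge b$.

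As $\chi(B)>ax\ge sx+q$, Lemma~\ref{lem:few} shows that $Z:=\{v:\chi(B\setminus N[v])\le x\}$ has size at most $r$. Hence $\chi(B\setminus Z)>ax-r\ge b$, and some $U\subseteq B\setminus Z$ induces $T_1$. Then $G[A\setminus N[U]]$ is $T_2$-free, so $\chi(A\setminus N[U])\le b\le x$. Some $v\in U$ must satisfy $\chi(A\cap N(v))>x$, since otherwise
\[\chi(A)\le x+\abs U(x+1)\le ax.\]
But $v\in B\setminus Z$, so $S\cup\{v\}$ contradicts the choice of $S$. This proves Lemma~\ref{lem:union}.
\end{proof}

For a single broom, only the start of the induction changes.

\begin{lemma}\label{lem:broom}
For all integers $k,\ell\ge1$, the $(k,\ell)$-broom is tame.
\end{lemma}

\begin{proof}
The one-vertex graph is trivially tame. So by Lemma~\ref{lem:union}, the edgeless graph on $\ell$ vertices is $C$-tame for some $C$. Given $q$ and $r$, let $d:=\ell C(q+r)$, $b_1:=2d$, and $b_{j+1}:=sb_j+q+r$. Then $b_k\ge r$, and $b_k/(q+r)$ is an integer depending only on $s,k,\ell$. Let $G$ be $(q,r)$-controlled with $\chi(G)>b_k$. As before, we may assume that $G$ has minimum degree at least $r$.

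A subset of $V(G)$ with no stable set of size $\ell$ splits into $C(q+r)$ colour classes of size less than $\ell$, and so has fewer than $d$ vertices. Therefore a vertex with at least $d$ neighbours in a set has a $1$-tail in that set.

\begin{claim}\label{clm:base}
Every $Y\subseteq V(G)$ with $\chi(Y)>b_1$ includes a $1$-good set.
\end{claim}
\begin{subproof}
Choose a nonempty $X\subseteq Y$ such that $G[X]$ has minimum degree at least $2d$. We show that every $v\in N[X]$ has a $1$-tail in $X$. We may assume that $v$ has fewer than $d$ neighbours in $X$. Then $v\notin X$, and $v$ has a neighbour $u\in X$. This $u$ has at least $d$ neighbours in $X\setminus N[v]$, and so has a $1$-tail in $X\setminus N[v]$. Now apply (A).
\end{subproof}

By Claim~\ref{clm:base} and $k-1$ applications of Lemma~\ref{lem:step}, there is a $k$-good set $X$. Since $\abs{N[X]}>r$, some vertex has a $k$-tail, which contains an induced $(k,\ell)$-broom. This proves Lemma~\ref{lem:broom}.
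\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Let $s:=\max(\alpha(H),2)$ and $m:=\abs{V(H)}$, so that every $H$-free graph is $\overline{mK_s}$-free. The forest $T$ is tame by Lemmas~\ref{lem:union} and~\ref{lem:broom}, so Lemma~\ref{lem:iterate} bounds $\chi(G)$ by a constant times $R(s,\omega(G)+1)$. This is the assertion if $\alpha(H)\ge2$. If $\alpha(H)=1$, then $H$ is complete and $R(2,\omega(G)+1)=\omega(G)+1\le m$, so $\chi(G)$ is bounded by a constant, as required.
\end{proof}

\section{Embedding trees greedily in $(c,t)$-sparse graphs}\label{sec:tree}

This section, which is independent of the previous two, proves Theorem~\ref{thm:tree} and then Theorem~\ref{thm:general}(2). Let $c\in(0,\frac12)$, let $t\ge1$ be an integer, let $G$ be a subgraph of a $(c,t)$-sparse graph $\Gamma$, and put $\eps:=c/4<\frac18$.

For $U\subseteq V(G)$ and real $d>0$, declare every vertex of $G$ to be \emph{$(d,0)$-rich in $U$}. For $j\ge1$, say that $v\in V(G)$ is \emph{$(d,j)$-rich in $U$} if at least $d$ vertices of $N_G(v)\cap U$ are $(d,j-1)$-rich in $U\setminus N_\Gamma[v]$. We do not require $v\in U$. Richness is preserved when $U$ is enlarged or $d$ is decreased.

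Rich vertices are essentially the roots of the `skeletons' of~\cite[Section 4]{NO}, and we keep the plan of first finding one and then embedding the tree. The saving comes from the next lemma. Its counterpart~\cite[Lemma 4.5]{NO} finds a small proportion of harmless vertices in a given set. We bound the total number of harmful ones, so that a union bound replaces the repeated shrinking of candidate sets.

\begin{lemma}\label{lem:robust}
Let $d\ge t$, and let $v$ be $(d/\eps,j)$-rich in $U$. Then for all but at most $\eps^{-j}t$ vertices $u$ of $\Gamma$, the vertex $v$ is $(d,j)$-rich in $U\setminus N_\Gamma[u]$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $A$ be the set of vertices of $N_G(v)\cap U$ that are $(d/\eps,j-1)$-rich in $U\setminus N_\Gamma[v]$; thus $\eps\abs A\ge d\ge t\ge1$. Say that $u$ \emph{spoils} $w\in A$ if $w$ is not $(d,j-1)$-rich in $U\setminus(N_\Gamma[v]\cup N_\Gamma[u])$. We discard two kinds of vertices $u$:
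\begin{itemize}
\item Those with $\abs{A\setminus N_\Gamma[u]}<3\eps\abs A$. Each has more than $(1-3\eps)\abs A-1\ge(1-c)\abs A$ neighbours in $A$ in the graph $\Gamma$, so by sparseness there are fewer than $t$ of them.
\item Those that spoil at least $2\eps\abs A$ members of $A$. By induction each member of $A$ is spoiled by at most $\eps^{1-j}t$ vertices, so there are at most $\frac12\eps^{-j}t$ of them.
\end{itemize}
In all, at most $\eps^{-j}t$ vertices are discarded. For any other $u$, at least $\eps\abs A\ge d$ members of $A\setminus N_\Gamma[u]$ are not spoiled by $u$, and so $v$ is $(d,j)$-rich in $U\setminus N_\Gamma[u]$. This proves Lemma~\ref{lem:robust}.
\end{proof}

We find rich vertices by the double counting of~\cite[Lemma 4.6]{NO}, which in turn draws on work of Scott, Seymour, and Spirkl~\cite{SSS}.

\begin{lemma}\label{lem:rich}
Let $d\ge t$ and $U\subseteq V(G)$. If no vertex of $U$ is $(d,j)$-rich in $U$, then $G[U]$ has at most $2j\eps^{1-j}d\abs U$ edges.
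\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ then $U$ is empty, so let $j\ge1$. Let $X$ be the set of vertices of $U$ that are $(d/\eps,j-1)$-rich in $U$. No vertex of $U\setminus X$ is $(d/\eps,j-1)$-rich in $U\setminus X$, so $G[U\setminus X]$ has at most $2(j-1)\eps^{1-j}d\abs U$ edges.

Every other edge of $G[U]$ gives a pair $(u,v)\in U\times X$ with $uv\in E(G)$. For each $u$, fewer than $d$ of these pairs are such that $v$ is $(d,j-1)$-rich in $U\setminus N_\Gamma[u]$, because $u$ is not $(d,j)$-rich in $U$. For each $v$, at most $\eps^{1-j}t$ of the pairs lack this property, by Lemma~\ref{lem:robust}. So there are at most $(d+\eps^{1-j}t)\abs U\le2\eps^{1-j}d\abs U$ pairs. This proves Lemma~\ref{lem:rich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $h\le n/2$ be the radius of $T$, and let $x_1$ be a vertex within distance $h$ of all others. List $V(T)$ as $x_1,\ldots,x_n$ in order of distance from $x_1$, and let $j_a:=h-\operatorname{dist}_T(x_1,x_a)\ge0$. Let $d_i:=n\eps^{i-n-h}t$, so that $d_i\ge n\eps^{-h}t\ge t$ for $i\le n$. We choose distinct $v_1,\ldots,v_n\in V(G)$ in turn so that, once $v_i$ has been chosen:
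\begin{itemize}
\item for all $a<b\le i$, we have $v_av_b\in E(G)$ if $x_ax_b\in E(T)$, and $v_av_b\notin E(\Gamma)$ otherwise; and
\item for all $a\le i$, the vertex $v_a$ is $(d_i,j_a)$-rich in $U_{a,i}:=V(G)\setminus\bigcup_{b\le i,\,b\ne a}N_\Gamma[v_b]$.
\end{itemize}
If no vertex were $(d_1,h)$-rich in $V(G)$, then by Lemma~\ref{lem:rich} the average degree of $G$ would be at most
\[4h\eps^{1-h}d_1=4hn\,\eps^{2-n-2h}t\le2n^2\eps^{-2n}t<\eps^{-3n}t,\]
since $2n^2<8^n$. So we can choose $v_1$.

Suppose that $v_1,\ldots,v_i$ have been chosen, where $i<n$. Let $x_p$ be the unique neighbour of $x_{i+1}$ with $p\le i$; then $j_{i+1}=j_p-1$. By the second bullet, at least $d_i$ vertices $u\in N_G(v_p)\cap U_{p,i}$ are $(d_i,j_{i+1})$-rich in $U_{p,i}\setminus N_\Gamma[v_p]$. Since $d_i=d_{i+1}/\eps$ and $d_i>i\eps^{-h}t$, Lemma~\ref{lem:robust} lets us pick one such $u$ for which every $v_a$ with $a\le i$ is $(d_{i+1},j_a)$-rich in $U_{a,i}\setminus N_\Gamma[u]$.

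Set $v_{i+1}:=u$. As $u\in N_G(v_p)\cap U_{p,i}$, this is a new vertex and the first bullet still holds. So does the second, because $U_{a,i+1}=U_{a,i}\setminus N_\Gamma[u]$ for $a\le i$ and $U_{i+1,i+1}=U_{p,i}\setminus N_\Gamma[v_p]$. When $i=n$, the first bullet gives the required copy of $T$. This proves Theorem~\ref{thm:tree}.
\end{proof}

The remaining deduction is that of~\cite[Section 3]{NO}, included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
By adding a vertex with one neighbour in each component, we may assume that $T$ is a tree, say on $n$ vertices. Let $G$ be $\{T,H\}$-free, and let $s:=\alpha(H)$ and $R:=R(s,\omega(G)+1)$. Then $G$ is $K_{s,s}$-free.

We claim that $G$ is $(\frac1{4s},2R)$-sparse. If not, there are sets $A,B$ of size at least $2R$ such that fewer than $\abs A\abs B/(4s)$ pairs in $A\times B$ fail to be adjacent. At least half of the vertices $v\in B$ then satisfy $\abs{A\setminus N(v)}\le\abs A/(2s)$, and so $s$ of these form a stable set. Its common neighbourhood contains at least $\abs A/2\ge R$ vertices, and hence another stable set of size $s$. This gives an induced $K_{s,s}$, a contradiction.

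By Theorem~\ref{thm:tree} with $\Gamma=G$, every nonnull subgraph of $G$ has a vertex of degree less than $2(16s)^{3n}R$. Colouring greedily gives $\chi(G)\le2(16s)^{3n}R$. This proves Theorem~\ref{thm:general}.
\end{proof}

\section{Concluding remarks}

With $s=2$, a graph with no induced four-cycle and with clique number $\omega\ge1$ is $(\omega-1,\omega)$-controlled. If it is also $P_k$-free, where $k\ge3$, then Theorem~\ref{thm:key} bounds its chromatic number by $(2^{k-2}-1)(2\omega-1)$. Our argument doubles the bound with each new vertex of the path, and it does not decide whether the coefficient of $\omega$ can be polynomial in $k$.

By Lemma~\ref{lem:iterate}, Conjecture~\ref{conj} holds for the $T$-free graphs whenever $T$ is tame for every $s\ge2$, and by Lemma~\ref{lem:union} it is enough to check this for the components of $T$. Lemma~\ref{lem:step} only lengthens a pendant path, so trees with more branching than a broom appear to need a further idea.

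\end{document}
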